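\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\vv}{\mathbf v}
\renewcommand\labelenumi{\rm(\roman{enumi})}

\title{Sharp criteria for Dehn twists to generate a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be generated by the Dehn twists about $n\ge3$ pairwise intersecting curves $a_i$. Hamidi-Tehrani proved that $\Gamma$ is free of rank $n$ if each ratio $(a_i,a_k)/((a_i,a_j)(a_j,a_k))$ of intersection numbers is at most $1/6$. We replace $1/6$ by $\frac14-\frac1{2(a_i,a_j)}-\frac1{2(a_j,a_k)}$, and we show that both $\frac14$ and $\frac12$ are optimal. If all the intersection numbers lie between $m$ and $M$, we prove that $m\ge2\sqrt M+1$ suffices, also for positive multi-twists, and that the term $1$ cannot be lowered below $1/2$. Finally, we show that these hypotheses do not exclude unexpectedly reducible elements.
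\end{abstract}

\noindent{\small{\bf Keywords}\quad Mapping class group, Dehn twist, multi-twist, free group, intersection number}

\section{Introduction}

When do the intersection numbers of a collection of curves force their Dehn twists to generate a free group? For two curves the answer is known: it is necessary and sufficient that they meet at least twice \cite{Is,HT}. Hamidi-Tehrani \cite{HT} also gave sufficient conditions for two positive multi-twists, and Leininger \cite{Le} then settled that case completely. This article deals with an arbitrary number of twists.

Let $S$ be a connected oriented surface of finite type, with or without punctures. A \emph{curve} is an essential simple closed curve, taken up to isotopy. We write $(a,b)$ for the geometric intersection number, $T_a$ for the right-handed Dehn twist about $a$, and $\mathbb F_n$ for the free group of rank $n$. Given $n\ge3$ pairwise intersecting curves $a_1,\dots,a_n$, put
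\[
\Gamma=\langle T_{a_1},\dots,T_{a_n}\rangle,\qquad
m=\min_{i\ne j}\,(a_i,a_j),\qquad M=\max_{i\ne j}\,(a_i,a_j).
\]
Theorem 7.2 of \cite{HT} states that $\Gamma\cong\mathbb F_n$ if $M\le m^2/6$, and more generally if
\[
\frac{(a_i,a_k)}{(a_i,a_j)(a_j,a_k)}\le\frac16
\]
for all distinct $i,j,k$. The obvious relations, such as the one arising from $a_3=T_{a_1}(a_2)$, have $M=m^2$. We show that the true threshold for large intersection numbers is $1/4$, and for the ratio criterion we also find the next term.

\begin{main}\label{A}
Suppose that for all distinct $i,j,k$,
\begin{equation}\label{ratio}
\frac{(a_i,a_k)}{(a_i,a_j)(a_j,a_k)}\le\frac14-\frac1{2(a_i,a_j)}-\frac1{2(a_j,a_k)} .
\end{equation}
Then $\Gamma\cong\mathbb F_n$.
\end{main}

\begin{main}\label{B}
If $M\le(m-1)^2/4$, that is, if $m\ge2\sqrt M+1$, then $\Gamma\cong\mathbb F_n$.
\end{main}

Theorem~\ref{B} contains the criterion $M\le m^2/6$, which forces $m\ge6$. It extends to positive multi-twists (Theorem~\ref{multi}). Theorem~\ref{A} contains the ratio criterion of \cite{HT} whenever $m\ge12$. The next theorem goes in the opposite direction.

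\begin{main}\label{C}
In each of the following cases there are curves on a closed surface for which $\Gamma$ contains $\mathbb Z^2$, and so is not free.
\begin{enumerate}
\item For any $\theta<1/2$, the curves can be chosen with $m$ arbitrarily large and with
\[
\frac{(a_i,a_k)}{(a_i,a_j)(a_j,a_k)}\le\frac14-\frac\theta{(a_i,a_j)}-\frac\theta{(a_j,a_k)}
\qquad\text{for all distinct } i,j,k .
\]
\item For any prescribed $m\ge120$, they can be chosen with $M\le m(m-1)/4+2$.
\end{enumerate}
\end{main}

By (i), the coefficient $1/2$ in \eqref{ratio} cannot be lowered, and the constant $1/4$ cannot be raised whatever coefficient replaces $1/2$. By (ii), the condition $m\ge2\sqrt M+c$ is insufficient for every $c<1/2$. Hence, for large $M$, the least value of $m$ from which on freeness is guaranteed is either $\lceil2\sqrt M\rceil$ or $\lceil2\sqrt M\rceil+1$. We do not determine the best additive constant within $[1/2,1]$.

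Several related results are known. Humphries \cite{Hu} gave a criterion in terms of the complementary regions of the curves, as well as some numerical criteria. For curves on the torus, Kolay \cite{Kol} proved freeness under a condition of the same shape as \eqref{ratio}, with both $1/4$ and $1/2$ replaced by $1$. Theorem~\ref{C} shows that this does not extend to all surfaces. Powers of twists are treated in \cite{Kob,Se}, and special families of curves in the punctured disc in \cite{MDY}.

\begin{remark}
The proof of Theorem~\ref{B} starts from the intersection inequality used in \cite{HT}, and sums it along a word to get a recurrence of Golod--Shafarevich type \cite{GS}. The proof of Theorem~\ref{A} uses instead the classical action of lifted twists on the circle at infinity. The examples were suggested by the combinatorics of non-overlapping codes \cite{Bl}, though no result about codes is needed.
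\end{remark}

Section~\ref{basics} collects standard facts. Theorem~\ref{B} is proved in Section~\ref{secmulti} and Theorem~\ref{A} in Section~\ref{secdehn}. Section~\ref{secconstr} gives a way of building curves whose twists satisfy a relation, and Section~\ref{secsharp} applies it to prove Theorem~\ref{C}. In Section~\ref{secq} we discuss reducible elements and some open problems.

\section{Basics}\label{basics}

A \emph{multicurve} $a$ is a union of disjoint, non-isotopic curves. A \emph{positive multi-twist} about $a$ is a product $T_a=\prod_c T_c^{e_c}$ over the components $c$ of $a$, with all $e_c\ge1$. For the following inequality see \cite[Expos\'e 4]{FLP} or \cite[Lemma 2.2]{HT}.

\begin{lemma}\label{flp}
For a positive multi-twist $T_a$, multicurves $x,b$ and $p\in\mathbb Z$,
\[
\Big|\,(T_a^p(x),b)-|p|\sum_c e_c\,(x,c)(c,b)\Big|\le(x,b).
\]
\end{lemma}

Every non-trivial element of the free group on $f_1,\dots,f_n$ is conjugate to a reduced word that begins and ends with a non-zero power of $f_1$. This gives ping-pong in the following form.

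\begin{lemma}[Ping-pong]\label{pp}
Let $f_1,\dots,f_n$ be permutations of a set with subsets $X_1,\dots,X_n$. Suppose that $f_j^p(X_i)\subset X_j$ for $i\ne j$ and $p\ne0$, and that $X_2\not\subset X_1$. Then the $f_i$ freely generate a free group.
\end{lemma}

\begin{proof}
A reduced word of the above kind maps $X_2$ into $X_1$, so it is not the identity.
\end{proof}

For the rest of this section assume $\chi(S)<0$. Fix a complete hyperbolic metric and represent curves by geodesics. An \emph{$a$-line} is a lift of the curve $a$ to $\mathbb H^2$. Distinct $a$-lines are disjoint, and two distinct lifts of closed geodesics have no common endpoint. If $(b,d)>0$, the $b$-lines crossing a given $d$-line $\delta$ form a bi-infinite sequence converging to the two endpoints of $\delta$. A generator of the stabilizer of $\delta$ shifts this sequence by $(b,d)$ places.

Call the components of the complement of the $b$-lines \emph{regions}, and let $p\ne0$. A lift of $T_b^p$ extends to the circle at infinity, where it takes the endpoints of an $x$-line to those of a $T_b^p(x)$-line. On each region it agrees with a deck transformation, apart from thin collars of the boundary lines, which we ignore.

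Draw a $b$-line $\beta$ horizontally, and let $\tau$ be the generator of its stabilizer that translates to the left. Let $F^-$ and $F^+$ be the lifts of $T_b^p$ that are the identity on the regions just below and just above $\beta$. For one of the two orientations of $S$, depending only on the sign of $p$, we have
\begin{equation}\label{shear}
F^-=\tau^{|p|}F^+
\end{equation}
for every $\beta$ and either choice of its upper side. We use that orientation to define left and right.

\begin{lemma}\label{left}
If $v$ is a point at infinity above $\beta$, then $v$ is weakly to the right of $\tau^{-1}F^-(v)$.
\end{lemma}

\begin{proof}
By \eqref{shear} it is enough to show that $F^+$ moves $v$ weakly to the left. If $v$ is in the closure of the region above $\beta$, it is fixed. Otherwise $v$ lies beyond a boundary line $\beta'$ of that region. Apply \eqref{shear} at $\beta'$ to write $F^+=\tau'^{\,|p|}F'$, where $F'$ is the identity on the region $R'$ beyond $\beta'$. Either $F'$ fixes $v$, and we are done, or $v$ and $F'(v)$ lie in the same arc $J$ cut off by a boundary line of $R'$. The arc $\tau'^{\,|p|}J$ lies entirely to the left of $J$.
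\end{proof}

\section{Groups generated by $n$ positive multi-twists}\label{secmulti}

Theorem~\ref{B} is the case of the next theorem in which each $a_i$ is a single curve and each exponent is $1$.

\begin{theorem}\label{multi}
Let $T_{a_1},\dots,T_{a_n}$ be positive multi-twists, $n\ge2$, and let $m,M$ be positive integers with $M\le(m-1)^2/4$. Suppose that
\[
m\le e_c\,(c,a_j)\le M
\]
whenever $i\neq j$ and $c$ is a component of $a_i$ with exponent $e_c$. Then $\langle T_{a_1},\dots,T_{a_n}\rangle\cong\mathbb F_n$.
\end{theorem}

\begin{proof}
For $i\ne j$ and any multicurve $x$, Lemma~\ref{flp} gives
\begin{equation}\label{twosided}
m|p|(x,a_i)-(x,a_j)\le(T_{a_i}^p(x),a_j)\le M|p|(x,a_i)+(x,a_j).
\end{equation}
The upper bound also holds for $i=j$.

Let $w=T_{b_L}^{p_L}\cdots T_{b_1}^{p_1}$, where each $b_t$ is one of the $a_i$, $b_t\ne b_{t+1}$, $p_t\ne0$ and $b_1=b_L=a_1$. We must show $w\ne1$. Put $b_{L+1}=a_2$, $p_{L+1}=1$, $x_0=a_2$ and $x_t=T_{b_t}^{p_t}(x_{t-1})$. Define
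\[
y_0=\sum_{c\subset a_2}\frac1{e_c},\qquad y_t=|p_t|\,(x_{t-1},b_t)\quad(t\ge1),\qquad s_t=y_0+\dots+y_t,\qquad s_{-1}=0 .
\]
We have $my_0\le(x_0,a_j)\le My_0$ for $j\ne2$. By induction, the upper bound in \eqref{twosided} gives $(x_t,a_j)\le Ms_t$ for all $j$. The lower bound then gives
\[
y_{t+1}\ge my_t-Ms_{t-1}\qquad(0\le t\le L).
\]
Let $\lambda=(m+1)/2$. The hypothesis says that $m+M\le\lambda^2$, so
\[
s_{t+1}\ge(m+1)s_t-(m+M)s_{t-1}\ge2\lambda s_t-\lambda^2s_{t-1}.
\]
Therefore $s_{t+1}-\lambda s_t\ge\lambda(s_t-\lambda s_{t-1})\ge\dots\ge\lambda^{t+1}s_0>0$. As $\lambda\ge1$, it follows that $(w(a_2),a_2)=s_{L+1}-s_L>0$, and $w\ne1$.
\end{proof}

\section{Groups generated by $n\ge3$ Dehn twists}\label{secdehn}

We now prove Theorem~\ref{A}. If $S$ is the torus we remove a point, which changes neither the mapping class group nor the intersection numbers. So we may assume $\chi(S)<0$.

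The ping-pong sets will express the following idea: a curve that has just been twisted about $b$ can follow another curve $d$ of the collection for only about half of its crossings with $b$.

\begin{definition}
Let $b,d,x$ be curves with $(b,d)>0$. Let $\delta$ be a $d$-line and let $\beta_j$, $j\in\mathbb Z$, be the $b$-lines crossing it, in order. Suppose that an $x$-line $\xi$ crosses $\beta_r,\dots,\beta_s$. We call the end $\beta_s$ \emph{tight} if one of the following holds:
\begin{enumerate}
\item $\xi$ also crosses $\beta_{s+1}$;
\item at most one of the $d$-lines crossing $\beta_s$ separates $\delta$ from the endpoint of $\xi$ beyond $\beta_s$.
\end{enumerate}
Tightness of the end $\beta_r$ is defined in the same way, in the other direction. If both ends are tight, we say that $x$ has a \emph{$(b,d)$-run} of length $s-r+1$.
\end{definition}

By (i), a subinterval of a run is a run. The curve $b$ has no $(b,d)$-runs. The curve $d$ has $(b,d)$-runs of every length, as one sees by taking $\xi=\delta$.

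\begin{lemma}\label{count}
Suppose that $(a,b)>0$ and that $x$ has no $(a,b)$-run longer than $g$, where $g\ge4$. Let $\beta_1,\dots,\beta_N$ be consecutive $b$-lines crossing an $x$-line $\xi$, with $N\ge3$. Then at most $gN+2$ of the $a$-lines cross both $\xi$ and $\beta_1\cup\dots\cup\beta_N$.
\end{lemma}

\begin{proof}
Number all the $b$-lines along $\xi$, and let $I_j$ be the finite set of $a$-lines crossing both $\xi$ and $\beta_j$. These lines are consecutive along both $\xi$ and $\beta_j$. Put $\epsilon_j=1$ if $I_{j-1}\cap I_{j+1}\ne\emptyset$, and $\epsilon_j=0$ otherwise.

Suppose that the last line $\alpha$ of $I_j$ along $\xi$ is not a tight end. Then two $b$-lines cross $\alpha$ and separate $\beta_j$ from the forward endpoint of $\xi$. So $\alpha$ crosses $\beta_{j+2}$, and $\epsilon_{j+1}=1$. Likewise $\epsilon_{j-1}=1$ if the first line is not tight. Deleting the ends that are not tight leaves a run or nothing. Hence
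\begin{equation}\label{Ij}
|I_j|\le g+\epsilon_{j-1}+\epsilon_{j+1}.
\end{equation}
The indices $j$ for which $I_j$ contains a given line form an interval, so
\begin{equation}\label{union}
|I_1\cup\dots\cup I_N|=\sum_{j=1}^N|I_j|-\sum_{j=1}^{N-1}|I_j\cap I_{j+1}|,
\qquad |I_j\cap I_{j+1}|\ge\max(\epsilon_j,\epsilon_{j+1}).
\end{equation}
From \eqref{Ij} and \eqref{union}, the union has at most $gN+3$ elements if $N\le2$. It has at most $gN+\epsilon_0+\epsilon_{N+1}\le gN+2$ elements if $N\ge3$ and $\epsilon_2=\dots=\epsilon_{N-1}=0$.

Suppose finally that $\epsilon_j=1$ for some $1<j<N$, and take $\alpha\in I_{j-1}\cap I_{j+1}$. A line of $I_j$ that comes after $\alpha$ along $\xi$ must cross $\beta_{j+1}$, since otherwise it would separate $\alpha$ from $\beta_{j+1}$. In the same way, one that comes before $\alpha$ crosses $\beta_{j-1}$. Thus $I_j\subset I_{j-1}\cup I_{j+1}$. Omitting $I_j$ and using induction on the two remaining blocks, we get the bound $g(N-1)+6\le gN+2$.
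\end{proof}

\begin{lemma}\label{grid}
Let $l=(b,d)\ge4$. It is impossible for $l-1$ consecutive $d$-lines all to cross each of five consecutive $b$-lines.
\end{lemma}

\begin{proof}
Such lines would bound an $(l-2)\times4$ array of quadrilaterals, each of which projects to a quadrilateral disc component of $S\setminus(b\cup d)$. The $l-3$ interior vertices on the middle $b$-line project to distinct points of $b\cap d$. Starting from any of these points, the next two edges of $d$ in either direction have quadrilaterals on both sides. Any four consecutive vertices of $d$ include such a point, so every edge of $d$ has quadrilaterals on both sides. Every component of $S\setminus(b\cup d)$ is adjacent to an edge of $d$. So $S$ is tiled with $l$ vertices, $2l$ edges and $l$ faces, contradicting $\chi(S)<0$.
\end{proof}

The following is the main estimate. The case $a=d$ is allowed.

\begin{prop}\label{key}
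Let $a,b,d,x$ be curves with $(a,b)>0$, and let $p\ne0$. Suppose that $x$ has no $(a,b)$-run longer than $g$, where $g\ge4$. Suppose also that $T_b^p(x)$ has a $(b,d)$-run of length $N+2$, where $3\le N\le(b,d)-4$. Then
\[
(a,d)\ge N\big((a,b)-g\big)-2 .
\]
\end{prop}

\begin{proof}
Put $l=(b,d)$. Let the run consist of a $T_b^p(x)$-line $\eta$, a $d$-line $\delta$, and the lines $\beta_0,\dots,\beta_{N+1}$ in the sequence $(\beta_j)_{j\in\mathbb Z}$ of $b$-lines along $\delta$. Draw the $\beta_j$ horizontally with $j$ increasing upwards, and orient $S$ as in \eqref{shear}. Let $\tau_j$ be the leftward generator of the stabilizer of $\beta_j$. Superscripts $+$ and $-$ denote upper and lower endpoints.

Let $F$ be the lift of $T_b^p$ that is the identity on the region between $\beta_0$ and $\beta_1$. Let $\xi$ be the $x$-line with endpoints $F^{-1}(\eta^\pm)$. It crosses the consecutive $b$-lines $\gamma_j=F^{-1}(\beta_j)$, $0\le j\le N+1$. By \eqref{shear}, $F$ agrees with $\tau_j^{|p|}\cdots\tau_1^{|p|}$ on the region between $\gamma_j$ and $\gamma_{j+1}$. Put
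\[
\phi=\tau_N^{|p|}\cdots\tau_1^{|p|},\qquad u=\xi^-,\qquad v=\phi(\xi^+).
\]
Then $u$ is below $\beta_0$ and $v$ is above $\beta_{N+1}$.

\medskip\noindent{\bf Step 1: a signed count of $a$-lines.}
Consider any chain $C$ of $N$ consecutive $b$-lines, together with points $u',v'$ at infinity below and above it. Orient upwards each $a$-line $\alpha$ that crosses a line of $C$, and let $\chi_\alpha$ be the indicator function of the open arc at infinity on its left. Summing over these $\alpha$, define
\[
\Theta(C,u',v')=\sum_\alpha\big(\chi_\alpha(v')-\chi_\alpha(u')\big).
\]
Only finitely many terms are non-zero.

Let $\beta$ be a line of $C$, with leftward generator $\tau$. Apply $\tau$ to $v'$ and to the lines of $C$ above $\beta$. We claim that this raises $\Theta$ by exactly $(a,b)$. The $a$-lines lying below $\beta$ keep their terms, because $v'$ and $\tau v'$ are on the same side of each of them. Those lying above $\beta$ are replaced by their images under $\tau$, with the same terms, because $u'$ and $\tau^{-1}u'$ are on the same side of each. Those crossing $\beta$ form $(a,b)$ orbits under $\tau$, and each orbit contributes $1$ to $\sum(\chi_\alpha(\tau v')-\chi_\alpha(v'))$. This proves the claim.

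A sequence of $|p|N$ such moves turns $(\gamma_1,\dots,\gamma_N,\xi^-,\xi^+)$ into $(\beta_1,\dots,\beta_N,u,v)$. At the start, only lines crossing $\xi$ have non-zero terms, so $\Theta\ge-(gN+2)$ by Lemma~\ref{count}. Let $\mathcal A$ be the set of $a$-lines whose term at the end is $+1$. Each of them crosses one of $\beta_1,\dots,\beta_N$, and
\[
|\mathcal A|\ge N(a,b)-gN-2 .
\]

\noindent{\bf Step 2: the positions of $u$ and $v$.}
We claim that $v$ lies to the right of the arc at infinity above $\beta_{N+5}$. Write $\tau=\tau_{N+1}$. The lift $F\phi^{-1}$ is the identity just below $\beta_{N+1}$ and takes $v$ to $\eta^+$. By Lemma~\ref{left}, $v$ is weakly to the right of $\tau^{-1}\eta^+$.

If $\eta$ crosses $\beta_{N+2}$, then $\tau^{-1}\eta^+$ lies in the arc above $\tau^{-1}\beta_{N+2}$. This arc is to the right of the arc above $\beta_{N+2}$, and the claim follows.

Otherwise, number the $d$-lines crossing $\beta_{N+1}$ from right to left, so that $\delta_0=\delta$ and $\tau\delta_i=\delta_{i+l}$. By tightness, $\eta^+$ is weakly to the right of $\delta_2^+$. So $v$ is weakly to the right of $\delta_{2-l}^+$. The line $\delta_{2-l}$ does not cross $\beta_{N+5}$, for otherwise all of $\delta_{2-l},\dots,\delta_0$ would cross all of $\beta_{N+1},\dots,\beta_{N+5}$, contrary to Lemma~\ref{grid}. Since $\delta_{2-l}$ is to the right of $\delta$, the claim follows again.

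Now rotate the picture by $\pi$ and use $F$ in place of $F\phi^{-1}$. The same argument shows that, in the original picture, $u$ lies to the left of the arc at infinity below $\beta_{-4}$.

\medskip\noindent{\bf Step 3: counting points of $a\cap d$.}
Let $\alpha\in\mathcal A$, so that $v$ is on its left and $u$ is not. If $\alpha$ misses $\beta_{N+1}$, then everything above $\beta_{N+1}$ is on its left. If $\alpha$ crosses $\beta_{N+1}$, then $\alpha^+$ is to the right of $v$. In both cases, by Step 2, $\beta_{N+5}$ lies on the left of $\alpha$. Similarly $\beta_{-4}$ lies on its right. In particular $\alpha$ crosses $\delta$.

An upward translate of $\alpha$ under the stabilizer of $\delta$ crosses some $\beta_j$ with $j\ge l+1\ge N+5$. No line of $\mathcal A$ does so. Hence the lines of $\mathcal A$ are in distinct orbits of this stabilizer, and $|\mathcal A|\le(a,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
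First note that $(a_i,a_j)\ge7$ for $i\ne j$. Indeed, choose a third index $k$, and interchange $i$ and $j$ if necessary so that $(a_i,a_k)\ge(a_j,a_k)$. Then \eqref{ratio} gives $6/(a_i,a_j)<1$.

Put $g_{ij}=\lfloor(a_i,a_j)/2\rfloor+1\ge4$. Let $X_i$ be the set of curves that have no $(a_i,a_j)$-run longer than $g_{ij}$ for any $j\ne i$. Then $a_2\in X_2\setminus X_1$. By Lemma~\ref{pp} it remains to show that $T_{a_j}^p(x)\in X_j$ whenever $x\in X_i$, $i\ne j$ and $p\ne0$.

If this fails, $T_{a_j}^p(x)$ has an $(a_j,a_k)$-run of length $g_{jk}+1$ for some $k\ne j$. Put $h=(a_i,a_j)$, $l=(a_j,a_k)$ and $N=\lfloor l/2\rfloor$. The run has length $N+2$, and $3\le N\le l-4$. Proposition~\ref{key} gives
\[
4(a_i,a_k)\ge(l-1)(h-2)-8=(hl-2h-2l)+(h-6)>hl-2h-2l>0 .
\]
If $k=i$, this contradicts $(a_i,a_i)=0$. If $k\ne i$, it contradicts \eqref{ratio}.
\end{proof}

\section{A construction of relations}\label{secconstr}

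We build the curves one at a time, enlarging the surface as we go. At each stage we have a compact oriented surface $\Sigma$ with boundary, curves $a_0,\dots,a_t$, and a curve $x$ in the orbit of $a_0$ under $\langle T_{a_0},\dots,T_{a_t}\rangle$. At the start $\Sigma$ is an annulus and $x=a_0$ is its core. The aim is to finish with a curve disjoint from $x$.

Arcs are properly embedded. The \emph{vector} of an arc $\gamma$ is
\[
\vv(\gamma)=\big((\gamma,a_t),(\gamma,a_{t-1}),\dots,(\gamma,a_0)\big).
\]
The vector of the curve $a_{t+1}$ is defined by the same formula. We drop trailing zeros, so $(b)$ means $(b,0,\dots,0)$, and we write $(1,\vv)$ or $(0,\vv)$ for $\vv$ with one entry put in front. An arc is \emph{free} if $(\gamma,x)=0$. It is a \emph{rung} if its vector is $(1)$.

A \emph{polygon} is a disc in $\Sigma$ whose boundary alternates between arcs, its \emph{sides}, and intervals of $\partial\Sigma$, its \emph{corners}. We denote a side or diagonal by the two corners it joins.

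\begin{definition}
A \emph{flap} is a triangle $QPR$, with corners in counterclockwise order, whose side $QR$ is free. Its \emph{type} is $[e;s]$, where $e=\vv(QP)$ and $s=\vv(RP)$. A thin neighborhood of a rung gives a \emph{trivial flap}, of type $[(1);(1)]$, in which $QR$ is inessential.
\end{definition}

A \emph{step} takes as input two flaps $\Delta_i=Q_iP_iR_i$ of types $[e_i;s_i]$, a number $b$ of rungs, and free arcs $\gamma_1,\dots,\gamma_q$, all pairwise disjoint. Attach bands to $\partial\Sigma$, respecting the orientation, so as to join in cyclic order
\[
Q_1P_1,\quad\text{the $b$ rungs},\quad P_2Q_2,\quad\gamma_1,\dots,\gamma_q
\]
into one simple closed curve $a_{t+1}$. Call the new surface $\Sigma'$.

The bands, together with thin rectangles around these arcs, form a collar of $a_{t+1}$. Take the part of the collar that runs from $Q_1$ through the rungs to $Q_2$, prolonged slightly into the band at each end. Let $D$ be its union with $\Delta_1$ and $\Delta_2$. Draw $a_{t+1}$ crossing $D$ from left to right. By the orientation convention, $\Delta_1$ is above $a_{t+1}$ at the left end and $\Delta_2$ is below it at the right end. So $D$ is a polygon whose corners, read from left to right, are
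\[
\begin{array}{ll}
\text{above } a_{t+1}: & Q_1,\ R_1,\ U_0,\ U_1,\ \dots,\ U_b,\ Q_2',\\[2pt]
\text{below } a_{t+1}: & Q_1',\ L_0,\ L_1,\ \dots,\ L_b,\ R_2,\ Q_2 .
\end{array}
\]
Here $U_i$ and $L_i$ contain the two edges of the band reached after $i$ rungs. The curve $a_{t+1}$ enters $D$ through the side $Q_1Q_1'$ and leaves through $Q_2Q_2'$.

\begin{lemma}\label{step}
The vector of $a_{t+1}$ is $e_1+(b)+e_2+\sum\vv(\gamma_i)$. After replacing $x$ by one of $T_{a_{t+1}}^{\pm1}(x)$, the following hold in $\Sigma'$.
\begin{enumerate}
\item The diagonals $R_1R_2$ and $Q_1R_2$ are free, and
\[
\vv(R_1R_2)=(1,\,s_1+(b)+s_2),\qquad \vv(Q_1R_2)=(1,\,e_1+(b)+s_2).
\]
\item There is an upper flap $Q_2Q_2'R_1$, of type $[(1);(0,\,s_1+(b)+e_2)]$.
\item There are lower flaps $Q_1Q_1'R_2$, of type $[(1);(0,\,e_1+(b)+s_2)]$, and $Q_1L_iR_2$ for $0\le i\le b$, of type $[(1,\,e_1+(i));(0,\,(b-i)+s_2)]$.
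\item A free arc of $\Sigma$ disjoint from the input remains free, and can be taken disjoint from $D$.
\end{enumerate}
The upper flap, any one lower flap, any number of parallel copies of the arcs in {\rm(i)}, and any number of rungs and trivial flaps can be taken disjoint from each other and from the arcs in {\rm(iv)}.
\end{lemma}

\begin{proof}
Each arc or curve whose vector is stated is made of disjoint arcs of $\Sigma$ joined through distinct bands. For $s\le t$, put $a_s$ in minimal position with these arcs of $\Sigma$. A bigon with $a_s$ cannot run through a band, since the cocore of the band would cross its boundary exactly once. So there are no bigons, and intersection numbers with $a_s$ add. Also, a diagonal of $D$ meets $a_{t+1}$ once if its corners are in different rows, and otherwise not at all. This gives all the vectors.

Let $\gamma$ be any of the four diagonals from $\{Q_1,R_1\}$ to $\{Q_2,R_2\}$. It crosses $a_{t+1}$ once, downwards. One of the two maps $T_{a_{t+1}}^{\pm1}$ inserts into each such diagonal a loop around $a_{t+1}$ running from right to left. Call that map $T^{-1}$. The loop cancels the left-to-right passage of $\gamma$ through the disc $D$. Hence $T^{-1}(\gamma)$ is homotopic to the part of $a_{t+1}$ outside $D$, preceded by $R_1Q_1$ if $\gamma$ starts at $R_1$, and followed by $Q_2R_2$ if $\gamma$ ends at $R_2$. This path consists of free arcs of $\Sigma$ and of bands, so $(T^{-1}(\gamma),x)=0$. Thus $\gamma$ is free for $T(x)$.

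The corners of the triangles in (ii) and (iii) are listed counterclockwise, so these triangles are flaps. An arc as in (iv) misses $a_{t+1}$, so it is fixed by $T$ and stays free. Finally, $R_1Q_2$, $R_1R_2$ and $Q_1R_2$ are non-crossing diagonals, with the upper flap above all three and each lower flap below all three. Parallel copies of $Q_1Q_1'$ just outside $D$ supply the rungs and trivial flaps.
\end{proof}

To \emph{close up}, we join a non-empty family of disjoint free arcs by bands into a last curve $a_L$, and double the resulting surface along its boundary. As in Lemma~\ref{step}, the vector of $a_L$ is the sum of the vectors of the arcs. Doubling preserves intersection numbers.

\begin{lemma}\label{close}
After closing up, $\langle T_{a_0},\dots,T_{a_L}\rangle$ contains $\mathbb Z^2$.
\end{lemma}

\begin{proof}
Each $a_t$ crosses a doubled arc once, so it is essential, and hence so is $x$. The group contains $T_x$, which is a conjugate of $T_{a_0}$. The curves $x$ and $a_L$ are disjoint. They are not isotopic, because the doubled cocore of one of the last bands meets $a_L$ once and misses $x$. So $T_x$ and $T_{a_L}$ generate $\mathbb Z^2$.
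\end{proof}

\section{Application to the sharpness of the criteria}\label{secsharp}

\begin{proof}[Proof of Theorem~\ref{C}\,{\rm(i)}]
We may assume $\theta\ge0$. Put $c=4\theta<2$ and fix an integer $K$ with $(2-c)K\ge5$. Let $N$ be a large power of $2$. Writing $h=(a_i,a_j)$, $l=(a_j,a_k)$ and $z=(a_i,a_k)$, we must arrange that
\begin{equation}\label{goal}
hl-c(h+l)-4z\ge0
\end{equation}
for all distinct $i,j,k$.

Build $a_1$ from two trivial flaps and $N-2$ rungs. After building $a_t$, keep the upper flap, the lower flap $Q_1Q_1'R_2$, and the free arc $\kappa_t=R_1R_2$. For $1\le t\le L-2$, build $a_{t+1}$ from these two flaps, $b_t$ rungs and $q_t$ copies of $\kappa_t$. Close up with $N$ copies of $\kappa_{L-1}$.

By Lemma~\ref{step} and induction, both flaps kept after building $a_t$ have type
\[
[(1);(0,\,b_{t-1}+1,\dots,b_1+1,\,N)].
\]
Consequently
\[
\vv(\kappa_1)=(1,N),\qquad \vv(\kappa_t)=(1,\,b_{t-1},\,2b_{t-2}+2,\dots,2b_1+2,\,2N)\quad(t\ge2).
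\]
In particular $(a_t,a_{t+1})=b_t+q_t+2$ for $1\le t\le L-2$, and $(a_{t-1},a_{t+1})=b_{t-1}q_t$ for $2\le t\le L-2$.

Take the pairs $(b_t,q_t)$ from the following list, in order.
\begin{itemize}
\item For $d=4N,2N,N,\dots,8$ in turn, the pairs $(i+d,i)$ with $i=N,N+1,\dots,2N$.
\item The pairs $(i+4,i)$ with $i=N,N+1,\dots,KN$.
\item The middle pair $(N,N)$.
\item The pairs of the first two items in reverse order, with their entries interchanged.
\end{itemize}
There is a constant $C$, depending only on $K$, such that $(a_s,a_t)$ lies in $[N,CN]$ if $|s-t|=1$ and in $[N^2,CN^2]$ if $|s-t|\ge2$. In particular $m\ge N$. Unless $\{i,k\}=\{j-1,j+1\}$ we have $hl\ge N^3$, and \eqref{goal} holds for large $N$. For the first and the last consecutive triples, $\{h,l\}=\{N,6N+2\}$ and $z=N^2$, so \eqref{goal} again holds for large $N$.

Each remaining triple corresponds to two successive pairs $(b,q)$, $(b',q')$ of the list, and has $h=b+q+2$, $l=b'+q'+2$, $z=bq'$. By the symmetry of the list it is enough to treat its first half. For steps not involving the middle pair we use
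\[
hl-c(h+l)-4z\ge hl-2(h+l)-4z=(b+q)(b'+q')-4bq'-4 .
\]
With $d=b-q\ge4$, the right side is $(d-1)^2-5$ if $(b',q')=(b+1,q+1)$, and it is $d^2/2-4$ if $(b',q')=(b/2,q/2)$. Both are positive. The only other step goes from $(KN+4,KN)$ to $(N,N)$, and there
\[
hl-c(h+l)-4z=\big((4-2c)K-4-2c\big)N+12-8c\ge2N-4 .
\]
So \eqref{goal} holds for every triple, and Lemma~\ref{close} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}\,{\rm(ii)}]
Put $r=\lfloor(m-1)/4\rfloor$. We first give a construction in which distant curves are disjoint, and then correct this. All vectors and types are read off from Lemma~\ref{step}.

Build $a_1$ from two trivial flaps and $m-2$ rungs, so that $(a_0,a_1)=m$. Keep the free arc $\kappa_1=R_1R_2$, with vector $(1,m)$, and the flap $Q_1L_{m-1-r}R_2$, of type $[(1,m-r);(0,r)]$. Then, for $p=m-r,\,m-r-1,\dots,r$ in turn, perform the two steps below. They are named after the parity of the index of the new curve.

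\medskip\noindent{\bf Even step.}
If $p<m-r$, the previous step supplies flaps $\Delta_1,\Delta_2$ of types
\begin{equation}\label{input}
[(1);(0,p,p,r)],\qquad[(1,p-r+1,1);(0,r)],
\end{equation}
and a free arc with vector $(1,p,p,r)$. Use these flaps, $p-1$ rungs and $m-p-1$ copies of the arc. The new curve has vector
\[
\big(m,\ p(m-p)-r+1,\ p(m-p-1)+1,\ r(m-p-1)\big).
\]
Keep the flap $Q_1L_0R_2$, of type $[(1,1);(0,p-1,r)]$, and the free arcs $\mu=Q_1R_2$ and $\nu=R_1R_2$, with
\[
\vv(\mu)=(1,p,r),\qquad\vv(\nu)=(1,p-1,p+r,p,r).
\]
If $p=m-r$, take $\Delta_1$ trivial, and use the flap and the arc kept from the construction of $a_1$, with the same numbers of rungs and copies. The only changes are that $a_2$ has vector $(m,rm-r)$ and that $\vv(\nu)=\vv(\mu)$.

\medskip\noindent{\bf Odd step.}
Let $\Delta_1$ be the flap just kept and let $\Delta_2$ be trivial. Use $p-2$ rungs, $r$ copies of $\nu$ and $m-p-r$ copies of $\mu$. The new curve $a_t$ has vector
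\[
\big(m,\ p(m-p)-r+1,\ rm,\ rp,\ r^2\big),
\]
except that $a_3$ has vector $(m,rp+1,r^2)$.

If $p>r$, keep the upper flap, the lower flap $Q_1L_{p-1-r}R_2$ and the free arc $\kappa_t=R_1R_2$. The flaps have the types \eqref{input} with $p-1$ in place of $p$, and $\vv(\kappa_t)=(1,p-1,p-1,r)$. This is what the next even step requires.

If $p=r$, the free arc $Q_1R_2$ has vector $(1,r,1)$. Close up with $m$ copies of it, so that the last curve has vector $(m,rm,m)$.

\medskip\noindent{\bf Distant curves.}
Now modify the construction as follows. When building any curve $a_u$, including the last, add to the list of free arcs five copies of $\kappa_t$ for each odd $t\le u-3$. Lemma~\ref{step}(iv) allows this, and it does not affect the types and vectors of the flaps and arcs that are kept.

Let $t_0$ be the largest such $t$, so that $t_0=u-3$ for even $u$ and $t_0=u-4$ for odd $u$. The modification leaves $(a_u,a_s)$ unchanged for $s>t_0$ and adds $5$ for $s=t_0$. For $s<t_0$ it adds between $5r$ and $5(m+r)$.

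Since $m\ge120$, we have $5r\ge m$, and every listed entry of the vector of a curve is at least $m$. So all the intersection numbers are now at least $m$, with equality for consecutive curves. Each of the first three entries of the vector of a curve is at most
\[
\max\Big\{\frac{m^2}4-r+1,\ \ rm,\ \ \frac{(m-1)^2}4+6\Big\}\le\frac{m(m-1)}4+2,
\]
where we used $(m-4)/4\le r\le(m-1)/4$. Each later entry is at most
\[
r(m-r)+5(m+r)\le\frac{3m^2}{16}+7m\le\frac{m(m-1)}4 .
\]
Lemma~\ref{close} finishes the proof.
\end{proof}

\section{Questions}\label{secq}

Following \cite{HT}, call $\Gamma$ \emph{relatively pseudo-Anosov} if each cyclically reduced word in the twists is pseudo-Anosov on every non-annular component of the subsurface filled by its curves. For two twists this holds once the curves meet at least three times, and \cite[Question 2]{HT} asks for conditions for more twists. The next example shows that the hypotheses of Theorems~\ref{A} and~\ref{B} are not enough. Nor is any inequality $M\le cm^2$ with $c>0$.

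\begin{prop}
For each $K\ge20$ there are four curves, with all pairwise intersection numbers between $K-2$ and $3K+2$, for which $\Gamma\cong\mathbb F_4$ and $\Gamma$ is not relatively pseudo-Anosov.
\end{prop}

\begin{proof}
By plumbing four annuli and doubling, choose oriented curves $x_t$, $t\in\mathbb Z/4$, with $(x_{t-1},x_t)=1$, $(x_0,x_2)=K$ and $(x_1,x_3)=2K$, such that all crossings of any one pair have the same sign. Put $a_t=T_{x_{t-1}}(x_t)$ for $1\le t\le4$.

The homology class of $a_t$ is $\pm[x_{t-1}]\pm[x_t]$, so algebraic intersection numbers give $(a_s,a_t)\ge K-2$ for $s\ne t$. Lemma~\ref{flp} gives $(a_t,y)\le(x_{t-1},y)+(x_t,y)$ for every curve $y$, and hence $(a_s,a_t)\le3K+2$. So $\Gamma\cong\mathbb F_4$ by Theorem~\ref{B}.

Since $x_{t-1}$ and $x_t$ meet once, $T_{a_t}(x_{t-1})=T_{x_{t-1}}T_{x_t}(x_{t-1})=x_t$. Therefore $T_{a_4}T_{a_3}T_{a_2}T_{a_1}$ fixes $x_0$. As $x_0$ crosses $a_1$, this word is not pseudo-Anosov on the subsurface filled by the $a_t$.
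\end{proof}

Two problems about freeness remain open.

\begin{question}
Does $m\ge2\sqrt M+c$ imply $\Gamma\cong\mathbb F_n$ for every $c>1/2$, once $m$ is large enough in terms of $c$?
\end{question}

\begin{question}
The number of curves and the genus in Theorem~\ref{C} grow with $m$. What constant replaces $1/4$ when $n$ is fixed, or when the surface is fixed?
\end{question}

\end{document}
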